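# Necessary and sufficient conditions for stable limit theorems on Poisson chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herry gave sufficient Malliavin-type conditions for the stable convergence of Poisson functionals to Gaussian and Poisson mixtures. We weaken his third-order conditions to Lindeberg conditions and extend the limits to mixtures of centred infinitely divisible laws. Our main result is a converse: on every finite sum of Poisson chaoses, under variance convergence and a local centring condition, the criterion is necessary. Only second moments are assumed. The proof rests on a rigidity theorem. If such functionals converge in law, with their variances, to $X$ with $\|X\|_p=o(p/\sqrt{\log p})$, then $X$ is infinitely divisible and the add-one costs recover its Lévy characteristics. The growth threshold in this theorem is sharp.

## 1. Introduction

### Notation

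Let $\eta$ be a Poisson process with $\sigma$-finite intensity $\nu$ on $(Z,\mathcal Z)$. Put $\hat\eta=\eta-\nu$, $\mathcal F=\sigma(\eta)$, $\mathcal F_A=\sigma(\eta|_A)$ and $\mathcal Z_0=\{A:\nu(A)<\infty\}$. Integrals written without a measure, and the scalar product $\langle\cdot,\cdot\rangle$, refer to $\nu$. We abbreviate "uniformly integrable" to UI.

We write $D_zF=F(\eta+\delta_z)-F(\eta)$, $\delta$ for the adjoint of $D$, and $J_k$ for the projection onto the $k$-th chaos. Let $\mathcal P_q$ be the sum of the chaoses of orders $0,\dots,q$. It contains the square-integrable Poisson U-statistics of order at most $q$. A centred $F\in\mathcal P_q$ equals $\delta u$ for the *canonical integrand*
$$u=-DL^{-1}F=\sum_{k=1}^q k^{-1}DJ_kF .$$
We have $E\int u^2\le EF^2$ and $E\int|DF|^2\le qEF^2$. For these facts, the Mecke and Mehler formulas, and the Poincaré inequality $\operatorname{Var}F\le E\int|DF|^2$, see [L, LP].

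For a finite measure $K$ on $\mathbb R$, let $\mathrm{ID}(K)$ be the law with characteristic function $e^{\Psi_K}$, where
$$\Psi_K(t)=\int\frac{e^{itx}-1-itx}{x^2}K(dx),\qquad \Psi_K'(t)=iK(e_t),\qquad e_t(x)=\frac{e^{itx}-1}{x}.$$
These are all the centred infinitely divisible laws of finite variance. The law determines $K$, and its variance is $K(\mathbb R)$. In particular $\mathrm{ID}(y\delta_0)=N(0,y)$, and $\mathrm{ID}(y\delta_1)$ is the centred Poisson law.

Let $K$ be random and $\mathcal F$-measurable, with $EK(\mathbb R)<\infty$. We say that $F_n\to\mathrm{ID}(K)$

- *stably* if $E[G(e^{itF_n}-e^{\Psi_K(t)})]\to0$ for all $t$ and all bounded $\mathcal F$-measurable $G$;
- *locally stably* if $E[e^{itF_n}-e^{\Psi_K(t)}\mid\mathcal F_A]\to0$ in $L^1$ for all $t$ and all $A\in\mathcal Z_0$.

The second notion implies the first, by martingale convergence.

### Previous results

Let $F_n=\delta u_n\in\operatorname{dom}D$, $0\le Y\in L^1(\mathcal F)$ and $a\in\{0,1\}$. Extending [PSTU, P], the main limit theorems of Herry [H, Theorems 2.1 and 2.2] assert that $F_n\to\mathrm{ID}(Y\delta_a)$ stably under the following conditions.

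- **(S)** $\langle u_n,DF_n\rangle\to Y$ in $L^1$.
- **(R$_a$)** $E\int|u_nDF_n|\,|DF_n-a|\to0$.
- **(W$_\nu$)** $\langle u_n,h\rangle\to0$ in $L^1$ for all $h\in L^2(\nu)$.

Example 3 below shows that this list needs one more hypothesis. For $a=0$, Herry gives a second criterion, unaffected by that example, in which (S) and (W$_\nu$) are replaced by

- **(Γ)** $[u_n,DF_n]_\Gamma\to Y$ and $[u_n,DG]_\Gamma\to0$ in $L^1$, for all $G=e^{-\eta(\psi)}$ with $\psi\ge0$ and $\nu(\psi>0)<\infty$.

Here $[u,v]_\Gamma=\frac12\int uv+\frac12\int(uv)(z,\eta-\delta_z)\,\eta(dz)$. For adapted integrands, Peccati and Taqqu [PT] gave sufficient conditions for infinitely divisible mixtures.

The converses that I know of on the Poisson space concern a single chaos and a non-random limit, and assume UI fourth powers. For Gaussian limits they are in [DP1, DP2, DVZ]. For Poisson limits they are due to Zheng [Z], under a lattice condition. On Wiener space, [BKS] proves a fourth moment theorem for two chaoses of different parities, and [HMP] describes the limits of polynomials in i.i.d. variables.

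### New results

We use the following conditions, where $K_n(\varphi)=\int u_n\,DF_n\,\varphi(DF_n)$.

- **(L$_a$)** $E\int|u_nDF_n|\,(1\wedge|DF_n-a|)\to0$.
- **(K)** $K_n(\varphi)\to K(\varphi)$ in $L^1$ for every bounded Lipschitz $\varphi$.
- **(W)** $\int_Au_ne^{itDF_n}\to0$ in $L^1$ for all $t$ and all $A\in\mathcal Z_0$.
- **(W⁺)** $E\int_A|u_n|\to0$ for all $A\in\mathcal Z_0$.

Clearly (R$_a$) implies (L$_a$), and (W⁺) implies (W). Also, (S) and (L$_a$) imply (K) with $K=Y\delta_a$.

**Theorem 1 (Gaussian and Poisson mixtures).** Let $F_n\in\mathcal P_q$ be centred, $a\in\{0,1\}$ and $0\le Y\in L^1(\mathcal F)$. The following are equivalent.

1. $F_n\to\mathrm{ID}(Y\delta_a)$ stably, $EF_n^2\to EY$, and $E[F_n\mid\mathcal F_A]\to0$ in probability for every $A\in\mathcal Z_0$.
2. $F_n=\delta u_n$ for some $u_n$ satisfying (S), (L$_a$) and (W⁺).

In that case $u_n$ can be taken of the explicit form (7). It then also satisfies Herry's conditions: (W$_\nu$) always, (Γ) if $a=0$, and (R$_a$) if $\sup_nEF_n^4<\infty$.

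**Theorem 2 (general mixtures).**

(a) Let $F_n=\delta u_n\in\operatorname{dom}D$ be arbitrary. Under (K) and (W), $F_n\to\mathrm{ID}(K)$ stably. Under (K) and (W⁺), the convergence is locally stable. Under (L$_0$) and (Γ), $F_n\to N(0,Y)$ stably.

(b) Let $F_n\in\mathcal P_q$ be centred, and let $\mathrm{ID}(K)$ be a.s. light. Then $F_n\to\mathrm{ID}(K)$ locally stably with $EF_n^2\to EK(\mathbb R)$ if and only if $F_n=\delta u_n$ for some $u_n$ satisfying (K) and (W⁺).

Here the law of $X$ is called *light* if $\|X\|_p=o(p/\sqrt{\log p})$ as $p\to\infty$. If $K$ has bounded support, then $\mathrm{ID}(K)$ is light, because $\log Ee^{tX}\le Ce^{C|t|}$ gives $\|X\|_p=O(p/\log p)$.

Under (L$_a$), condition (W) follows from (W$_\nu$) together with $\int_Au_nDF_n\to0$ in $L^1$ for $A\in\mathcal Z_0$. To see this, write $e^{itx}=1+xe_t(a)+O(|x|(1\wedge|x-a|))$. So Theorem 2(a) contains Herry's Γ-criterion, and it contains his other two criteria once this hypothesis is added. His vector-valued versions follow by the Cramér–Wold device.

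Let $\mathcal M_2$ be the Polish space of laws with finite second moment, with the quadratic Wasserstein metric $d$. Convergence in $\mathcal M_2$ means convergence in law together with second moments.

**Theorem 3 (rigidity).** Let $F_n\in\mathcal P_q$ be centred, on Poisson spaces that may depend on $n$, and let $u_n=-DL^{-1}F_n$. Let $\mu$ be light. Then $F_n\to\mu$ in $\mathcal M_2$ if and only if $\mu=\mathrm{ID}(K)$ for a deterministic $K$ and (K) holds.

In that case every subsequential limit of $(J_1F_n,\dots,J_qF_n)$ has independent coordinates, and for bounded continuous $\varphi\ge0$,
$$\limsup_nE\int(u_n^2+|DF_n|^2)\,\varphi(DF_n)\le2q^2K(\varphi).\tag{1}$$

The theorem is false with $O$ in place of $o$ (Example 1). Its Gaussian case is a Lindeberg–Feller theorem for Poisson chaos.

**Corollary 4.** Let $F_n\in\mathcal P_q$ be centred with $EF_n^2\to1$. The following are equivalent.

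1. $F_n\to N(0,1)$ in law.
2. $\langle -DL^{-1}F_n,DF_n\rangle\to1$ in $L^1$, and $E\int|DF_n|^2\mathbf 1_{|DF_n|>\varepsilon}\to0$ for all $\varepsilon>0$.
3. $d\big(J_kF_n,N(0,\operatorname{Var}J_kF_n)\big)\to0$ for each $k$.

Section 7 adds a total variation bound for Poisson mixtures. For integer-valued functionals, this answers the first open question of [H].

## 2. Sufficiency: proof of Theorem 2(a)

We use the characteristic function method of [NN, H]. In all three cases $EF_n^2=E\langle u_n,DF_n\rangle=E[u_n,DF_n]_\Gamma$ is bounded. Write $\Psi=\Psi_K$ (with $K=Y\delta_0$ in the third case), $g_n=e^{itF_n}$, and
$$\operatorname{err}_n(X,t)=E\big[Xg_n\,(iF_n-\Psi'(t))\big].$$
Let $\mathcal E$ consist of the variables $G=e^{-\eta(\psi)}$ with $\psi\ge0$ simple and $\nu(\psi>0)<\infty$. This class is multiplicative and generates $\mathcal F$.

**Claim.** Let $G_n$ be $\mathcal F$-measurable with $|G_n|\le1$. Suppose that $\operatorname{err}_n(G_nG,t)\to0$ for all $t$ and all $G\in\mathcal E$. Then $w_n(t)=G_n(e^{itF_n}-e^{\Psi(t)})\to0$ weakly in $L^2$.

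We have $|w_n|\le2$ and $|\Psi'(t)|\le|t|K(\mathbb R)$. The maps $t\mapsto w_n(t)\in L^1$ are therefore locally Lipschitz, uniformly in $n$. Every subsequence has a further subsequence along which $w_n(t)\to w(t)$ weakly for all $t$. By boundedness, this convergence holds against every integrable variable. Now
$$\frac{d}{dt}E[Gw_n(t)]=E[Gw_n(t)\Psi'(t)]+\operatorname{err}_n(G_nG,t).$$
Dominated convergence gives $E[Gw(t)]=\int_0^tE[Gw(s)\Psi'(s)]\,ds$. By the monotone class theorem, this holds for all bounded $G$. So $m(t)=E[|w(t)|;K(\mathbb R)\le r]$ satisfies $m(t)\le r\,|\int_0^t|s|m(s)\,ds|$. Gronwall's lemma gives $w=0$, proving the claim.

*Under (K) and (W).* For $G\in\mathcal E$ we have $DG=Gh$, where $h=e^{-\psi}-1$ is simple. Hence $D(Gg_n)=Gg_n((1+h)e^{itDF_n}-1)$. By duality,
$$\operatorname{err}_n(G,t)=iE\Big[Gg_n\Big(K_n(e_t)-K(e_t)+\int hu_ne^{itDF_n}\Big)\Big]\to0 .$$
Apply the claim with $G_n=1$.

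*Under (K) and (W⁺).* Let $G_n$ be $\mathcal F_A$-measurable with $|G_n|\le 1$. Then $|D(G_nG)|\le2\cdot\mathbf 1_{A'}$, where $A'=A\cup\{\psi>0\}$. Thus
$$|\operatorname{err}_n(G_nG,t)|\le E|K_n(e_t)-K(e_t)|+2E\int_{A'}|u_n|\to0 .$$
The claim gives $E[G_n(e^{itF_n}-e^{\Psi(t)})]\to0$ for every such sequence $G_n$. This is locally stable convergence.

*Under (L$_0$) and (Γ).* Put $\overline X=X+\frac12DX$. Then $D(Gg_n)=\overline G\,Dg_n+\overline{g_n}\,DG$. The Mecke formula gives $E\int\overline Xuv=E[X[u,v]_\Gamma]$ for bounded $X$. Taylor's formula, applied at both ends of the jump, gives
$$|\overline G\,Dg_n-it\,\overline{Gg_n}\,DF_n|\le C_t|DF_n|(1\wedge|DF_n|).$$
Therefore
$$\operatorname{err}_n(G,t)=-tE\big[Gg_n([u_n,DF_n]_\Gamma-Y)\big]+iE\big[g_n[u_n,DG]_\Gamma\big]+o(1)\to0 .$$
Apply the claim with $G_n=1$. ∎

## 3. Light tails force concentration

For random variables with values in real Hilbert spaces, write $X'\preceq X$ if $E\Phi(|X'|)\le E\Phi(|X|)$ for every convex nondecreasing $\Phi:[0,\infty)\to[0,\infty)$. Conditional expectations of $X$ are $\preceq X$. If $X_i\preceq X$ for each $i$, then $\sum c_iX_i\preceq(\sum|c_i|)X$.

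Let $\mathcal P_q(H)=\mathcal P_q\otimes H$. Let $\zeta=\eta'-\eta''$, where $\eta'$ and $\eta''$ are Poisson processes of intensity $\nu/2$, independent of each other and of $\eta$. Thus $\zeta$ is a Poisson process of intensity $\nu$ with independent random signs. For $\mathcal F$-measurable $V\in L^2(P\otimes\nu;H)$, the integral $\int V\,d\zeta$ is defined by isometry, conditionally on $\eta$.

The next lemma is a decoupling inequality in the spirit of Kwapień [K]. The important point is that its constant does not depend on $\Phi$.

**Lemma 5.** There is a constant $C_q$ such that, for all $F\in\mathcal P_q(H)$,
$$J_kF\preceq C_qF\qquad\text{and}\qquad\int D_zF\,\zeta(dz)\preceq C_qF .$$

*Proof.* By Mehler's formula, for $s\in[0,1]$ the variable $P_sF=\sum_ks^kJ_kF$ is a conditional expectation of a copy of $F$. Hence $P_sF\preceq F$. Lagrange interpolation writes $J_kF$ as a linear combination of $P_0F,P_{1/q}F,\dots,P_1F$, with coefficients depending only on $k$ and $q$. This proves the first assertion.

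Write $F=\sum_kI_k(f_k)$ with symmetric kernels. Split $\eta=\eta_1+\eta_2$ into independent processes of intensity $\nu/2$. Then
$$I_k^\eta(f)=\sum_j\binom kjI_j^{\eta_2}I_{k-j}^{\eta_1}(f),\qquad E[I_k^{\eta_1}(f)\mid\eta]=2^{-k}I_k^\eta(f).$$
For $f=h^{\otimes k}$, with $h$ bounded and supported on a set of finite measure, both identities follow from $\sum_kI_k(h^{\otimes k})/k!=e^{-\nu(h)}\prod_{z\in\eta}(1+h(z))$. They extend by linearity and density.

Given $\eta_1$, the variable $F$ thus has degree at most $q$ in $\eta_2$. Its first-chaos part is $\int v\,d\hat\eta_2$, where $v(z)=\sum_kkI_{k-1}^{\eta_1}(f_k(z,\cdot))$. The first assertion, applied conditionally, gives $\int v\,d\hat\eta_2\preceq CF$.

This integral has the same law as $\int v\,d\hat\eta'$. Conditioning on $(\eta,\eta')$, we obtain
$$\int\sum_k2^{1-k}D_zJ_kF\;\hat\eta'(dz)\preceq CF .$$
Apply this to $\sum_k2^{k-1}J_kF$, which is $\preceq C'F$. Then subtract the corresponding integral against $\hat\eta''$. ∎

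Write $X_n\in o(r)$ if $|X_n|^2$ is UI and every subsequential limit in law $\xi$ of $|X_n|$ satisfies $\|\xi\|_p=o(r(p))$. Put
$$r_1(p)=p/\sqrt{\log p},\qquad r_2(p)=\sqrt{p/\log p}.$$
These classes are closed under linear combinations. The statement $X_n\in o(1)$ means that $X_n\to0$ in $L^2$. We will use the following observation.

> **(D)** Suppose $X_n'\preceq X_n$ and $|X_n|^2$ is UI. Then $|X'_n|^2$ is UI. If $|X_n|\to\xi$ and $|X_n'|\to\xi'$ in law, then $\|\xi'\|_p\le\|\xi\|_p$ for all $p\ge1$. In particular, $X_n\in o(r)$ implies $X_n'\in o(r)$.

For uniform integrability, take $\Phi(x)=(x-R)_+^2$. For the moments, take $\Phi(x)=x^p$ on $[0,R]$, continued along its tangent, and let $n\to\infty$ and then $R\to\infty$.

In the next two statements, the Poisson spaces and the Hilbert spaces may depend on $n$.

**Lemma 6.** Let $T_n=\int V_n\,d\zeta$ and $\sigma_n^2=\int|V_n|^2$. Suppose that $|T_n|^2$ is UI.

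(a) $\sigma_n^2$ is UI, and $\sup_nE\int|V_n|^2\mathbf 1_{|V_n|>R}\to0$ as $R\to\infty$.

(b) Let $V_n$ be real-valued. If $T_n\in o(r_1)$, then $\sigma_n\in o(r_2)$. If $T_n\in o(\sqrt p)$, then $E\sigma_n^2\to0$.

(c) If $T_n\in o(r_2)$, then $E\int|V_n|^2\mathbf 1_{|V_n|>\varepsilon}\to0$ for every $\varepsilon>0$.

*Proof.* Given $\eta$, restricting the integral to a subset of $Z$ removes an independent centred summand. So every such restriction is $\preceq T_n$, also conditionally on $\eta$.

(a) The first claim holds because $\sigma_n^2=E[|T_n|^2\mid\eta]$. Let $m=\nu(|V_n|>R)\le\sigma_n^2/R^2$. Restrict the integral to $\{|V_n|>R\}$, and keep only the event that this set contains exactly one point of $\zeta$. This gives
$$E\big[(|T_n|-R/2)_+^2\mid\eta\big]\ge\tfrac14e^{-m}\int|V_n|^2\mathbf 1_{|V_n|>R}.$$
Hence
$$E\int|V_n|^2\mathbf 1_{|V_n|>R}\le4e\,E(|T_n|-R/2)_+^2+E[\sigma_n^2;\sigma_n>R],$$
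which tends to $0$ uniformly in $n$.

(b) Pass to a subsequence along which $\sigma_n\to\sigma$ and $|T_n|\to\xi$ in law. Fix $R,b>0$ and put
$$\sigma_{n,R}^2=\int V_n^2\mathbf 1_{|V_n|\le R},\qquad T_n'=\Big(1\wedge\frac b{\sigma_{n,R}}\Big)\int V_n\mathbf 1_{|V_n|\le R}\,d\zeta\ \preceq\ T_n .$$
Given $\eta$, the odd cumulants of $T'_n$ vanish, its variance is $(\sigma_{n,R}\wedge b)^2$, and its cumulant of order $2j$ lies in $[0,b^2R^{2j-2}]$. So each moment of $T_n'$ is bounded in $n$, and
$$(2k-1)!!\,E(\sigma_{n,R}\wedge b)^{2k}\le E(T_n')^{2k}.$$
By (D) and the bounds on higher moments, the upper limit of the right side is at most $E\xi^{2k}$. Let $R\to\infty$, using (a), and then $b\to\infty$. Since $(2k-1)!!\ge(k/e)^k$, we get $\|\sigma\|_{2k}\le\sqrt{e/k}\,\|\xi\|_{2k}$. Both assertions follow.

(c) Suppose the conclusion fails for some $\varepsilon$, and put $m_n=\nu(|V_n|>\varepsilon)$. By (a), $Em_n$ is bounded away from $0$ along a subsequence. Since $m_n\le\sigma_n^2/\varepsilon^2$ is UI, there is $c\in(0,1)$ with $P(m_n\ge c)\ge c$ along that subsequence.

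For random signs in a Hilbert space, $E|\sum\pm x_i|^4\le3(\sum|x_i|^2)^2$. Hölder's inequality then gives $E|\sum\pm x_i|\ge(\frac13\sum|x_i|^2)^{1/2}$. Let $N_n$ be the number of points of $\zeta$ in $\{|V_n|>\varepsilon\}$. Jensen's inequality over the signs yields $\varepsilon\sqrt{N_n/3}\preceq T_n$.

The variable $N_n$ stochastically dominates $\beta N$, where $\beta$ is Bernoulli($c$) and $N$ is an independent Poisson($c$) variable. By (D), $\|\sqrt{\beta N}\|_p=o(r_2(p))$. But with $k=\lceil p/\log p\rceil$ and $p$ large,
$$\|\sqrt{\beta N}\|_p\ge\sqrt k\,\big(ce^{-c}(c/k)^k\big)^{1/p}\ge c'\,r_2(p)$$
for some $c'>0$. This is a contradiction. ∎

**Proposition 7.** Let $U_n\in\mathcal P_q(H_n)$ with $U_n\in o(r_2)$. Let $\Theta_n:H_n\to\mathbb R$ have gradients that are bounded and Lipschitz, uniformly in $n$. Then $\operatorname{Var}\Theta_n(U_n)\to0$.

*Proof.* By Lemma 5, $T_n=\int D_yU_n\,\zeta(dy)\in o(r_2)$. Put $V_n(y)=(\nabla\Theta_n(U_n),D_yU_n)_{H_n}$. Then
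$$\Big|\int V_n\,d\zeta\Big|=|(\nabla\Theta_n(U_n),T_n)_{H_n}|\le C|T_n| .$$
So Lemma 6(b) gives $E\int V_n^2\to0$. Taylor's formula gives
$$|D_y\Theta_n(U_n)-V_n(y)|\le C\min(|D_yU_n|,|D_yU_n|^2).$$
By the Poincaré inequality, for every $\varepsilon>0$,
$$\operatorname{Var}\Theta_n(U_n)\le2E\int V_n^2+2C^2\varepsilon^2qE|U_n|^2+2C^2E\int|DU_n|^2\mathbf 1_{|DU_n|>\varepsilon}.$$
Apply Lemma 6(c), and then let $\varepsilon\to0$. ∎

## 4. Proofs of Theorem 3 and Corollary 4

Suppose first that (K) holds with $K$ deterministic. By duality, $\phi_n(t)=Ee^{itF_n}$ satisfies $\phi_n'=\Psi_K'\phi_n+o(1)$, with an error that is locally bounded uniformly in $n$. Hence $\phi_n\to e^{\Psi_K}$. Also $EF_n^2=EK_n(1)\to K(\mathbb R)$.

Conversely, suppose $F_n\to\mu$ in $\mathcal M_2$, so that $F_n\in o(r_1)$.

**Step 1: concentration.** Put $\mathbf F_n=(J_1F_n,\dots,J_qF_n)$. Regard $U_n=D\mathbf F_n$ as an element of $\mathcal P_q(H)$, where $H=L^2(\nu;\mathbb R^q)$. Lemmas 5 and 6(b), applied to each coordinate, show that $|U_n|_H\in o(r_2)$. Lemma 6(a) gives
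$$\lim_{R\to\infty}\sup_nE\int|U_n(z)|^2\mathbf 1_{|U_n(z)|>R}\,\nu(dz)=0.\tag{2}$$
For $\varphi\in C_b(\mathbb R^q)$, set $M_n^{jk}(\varphi)=\int U_{n,j}U_{n,k}\,\varphi(U_n)$. We claim that
$$E\big|M_n^{jk}(\varphi)-EM_n^{jk}(\varphi)\big|\to0.\tag{3}$$

By (2) and uniform approximation on balls, we may assume $\varphi\in C_c^\infty$. Put $\psi(x)=x_jx_k\varphi(x)$ and $\Theta(v)=\int\psi(v(z))\,\nu(dz)$ for $v\in H$. Then $|\Theta(v)|\le C|v|_H^2$. The gradient $\nabla\Theta(v)=\nabla\psi\circ v$ is $C$-Lipschitz and vanishes at $0$.

Take $\vartheta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. Proposition 7 applies to $\Theta(v)\vartheta(|v|_H^2/R^2)$. The cutoff changes $\Theta(U_n)$ by at most $CE[|U_n|_H^2;|U_n|_H>R]$ in $L^1$, and this is uniformly small for large $R$. This proves (3).

**Step 2: different chaoses decouple.** By (2), the signed measures $EM_n^{jk}$ are tight, and they are bounded in total variation. Take any subsequence along which they converge weakly, to $m^{jk}=m^{kj}$ say, and along which $\mathbf F_n$ converges in law. Note that $m^{kk}\ge0$. Let $\chi$ be the characteristic function of the limit of $\mathbf F_n$.

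Since $J_kF_n=\delta(U_{n,k})/k$, duality gives
$$\partial_kEe^{i\lambda\cdot\mathbf F_n}=E\big[e^{i\lambda\cdot\mathbf F_n}b_{n,k}(\lambda)\big],\qquad b_{n,k}(\lambda)=\frac ik\int U_{n,k}(e^{i\lambda\cdot U_n}-1).$$
We have $e^{i\lambda\cdot x}-1=\sum_j\lambda_jx_j\,e_1(\lambda\cdot x)$. So by (3), $b_{n,k}(\lambda)$ converges in $L^1$ to a constant $b_k(\lambda)$. Therefore $\partial_k\chi=b_k\chi$.

The derivatives $\partial_jEb_{n,k}$ converge boundedly to $-\widehat{m^{jk}}/k$, where the hat denotes the Fourier transform. Hence $b_k\in C^1$ and
$$\partial_jb_k=-\widehat{m^{jk}}/k.\tag{4}$$
Moreover $\chi(\lambda)=\exp\int_0^1\lambda\cdot b(s\lambda)\,ds$ never vanishes. Equality of the mixed derivatives of $\chi$ gives $\partial_jb_k=\partial_kb_j$, that is,
$$\Big(\frac1k-\frac1j\Big)\widehat{m^{jk}}=0 .$$
Thus $m^{jk}=0$ for $j\ne k$. By (4), $b_k$ depends only on $\lambda_k$. So $\chi$ factorises, which proves independence.

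**Step 3: identification.** Put $s(x)=x_1+\dots+x_q$, and define the positive measure
$$K(\varphi)=\sum_kk^{-1}m^{kk}(\varphi\circ s).\tag{5}$$
By Steps 1 and 2, $K_n(\varphi)=\sum_{j,k}k^{-1}M_n^{jk}(\varphi\circ s)\to K(\varphi)$ in $L^1$ along the subsequence. The first paragraph of the proof now shows that $\mu=\mathrm{ID}(K)$.

Since $\mu$ determines $K$, condition (K) holds along the whole sequence. Finally, (1) follows from (5) and the pointwise bound $u_n^2+|DF_n|^2\le2q|U_n|^2$. ∎

**Proof of Corollary 4.** Statement 1 implies statement 2 by Theorem 3 and (1), with $K=\delta_0$. Statement 2 implies (L$_0$) by Cauchy–Schwarz, hence (K), hence statement 1.

Statement 1 implies statement 3 by independence of the limiting components, Cramér's decomposition theorem, and the uniform integrability of $(J_kF_n)^2$ given by Lemma 5.

Under statement 3 we have $F_n\in o(r_1)$, so Theorem 3 applies to every convergent subsequence. Each limit is then a sum of independent centred Gaussians with total variance $1$. ∎

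## 5. Proofs of Theorems 1 and 2(b)

The sufficiency directions follow from Theorem 2(a) and the identity $EF_n^2=EK_n(1)$. For the centring condition in Theorem 1, note that $|E[GF_n]|\le2E\int_A|u_n|$ whenever $G$ is $\mathcal F_A$-measurable and $|G|\le1$.

We turn to necessity. In Theorem 1, put $K=Y\delta_a$. In both theorems $F_n$ converges in law together with its second moment, so $F_n^2$ is UI.

Fix $A_m\uparrow Z$ with $A_m\in\mathcal Z_0$. We will take $B_n=A_{m_n}$, with $m_n\uparrow\infty$ slowly. Let $\rho_n$ be the conditional law of $F_n$ given $\mathcal F_{B_n}$, and let $R_n=E[F_n\mid\mathcal F_{B_n}]$.

The random elements $\rho_n$ of $\mathcal M_2$ are tight. Indeed, there is a continuous $\Phi\ge0$ with $\Phi(x)/x^2\to\infty$ and $\sup_nE\Phi(|F_n|)<\infty$, and the sets $\{\rho:\int\Phi(|x|)\rho(dx)\le c\}$ are compact. We first arrange that
$$d(\rho_n,\mathrm{ID}(K))\to0\quad\text{in probability}.\tag{6}$$

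**Step 1: (6) for Theorem 2(b).** By a diagonal choice of $m_n$ and martingale convergence, $\hat\rho_n(t)\to e^{\Psi_K(t)}$ in $L^1$ for all rational $t$. Every limit in law of the tight pair $(\rho_n,\mathrm{ID}(K))$ therefore lies on the diagonal. This gives (6).

**Step 2: (6) for Theorem 1.** Choose $m_n$ so that $R_n\to0$ in probability. Write $\mu_y=\mathrm{ID}(y\delta_a)$, and let $(\rho,Y)$ be a subsequential limit in law of $(\rho_n,Y)$. Then $\rho$ is a.s. centred.

For $g\in C_b(\mathbb R)$, stable convergence and martingale convergence give
$$E[\hat\rho_n(t)g(Y)]=E\big[e^{itF_n}E[g(Y)\mid\mathcal F_{B_n}]\big]\to E[\hat\mu_Y(t)g(Y)].$$
So $E[\rho\mid Y]=\mu_Y$. For any nonnegative functions $f_j$, the conditional Markov inequality and the Borel–Cantelli lemma show that, almost surely,
$$\rho(f_j)\le j^2\mu_Y(f_j)\quad\text{for all large }j.$$
Taking $f_j(x)=|x|^j$ shows that $\rho$ is a.s. light.

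Given $\eta|_{B_n}$, the variable $F_n$ has degree at most $q$ in $\eta|_{B_n^c}$. By the portmanteau theorem, $\rho$ lies a.s. in the $\mathcal M_2$-closure of the laws of Poisson functionals of degree at most $q$. Theorem 3 therefore gives $\rho=\mathrm{ID}(\tilde K)$ for some $\tilde K$.

Now take $f_j(x)=e^{\pm jx}$. With $\ell_t(x)=(e^{tx}-1-tx)/x^2\ge0$, we get
$$\int\ell_t\,d\tilde K\le2\log|t|+Y\ell_t(a)\quad\text{for all integers $t$ with $|t|$ large}.$$

- Let $a=0$. Any mass of $\tilde K$ away from $0$ would make the left side grow exponentially in one direction. Hence $\tilde K=\sigma^2\delta_0$ with $\sigma^2\le Y$.
- Let $a=1$. Letting $t\to+\infty$ excludes mass on $(1,\infty)$. As $t\to-\infty$, the ratio $\ell_t(x)/|t|$ tends to $1/x$ for $x>0$ and to $\infty$ for $x\le0$. By Fatou's lemma, $\tilde K$ is carried by $(0,1]$ and $\int x^{-1}\tilde K(dx)\le Y$.

In both cases $\tilde K(\mathbb R)\le Y$, with equality only if $\tilde K=Y\delta_a$. But $E\tilde K(\mathbb R)=E\int x^2\rho(dx)=EY$. So $\rho=\mu_Y$ a.s., and (6) follows.

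**Step 3: the integrand.** By (6) and uniform integrability, $R_n\to0$ in $L^2$. Let $F_n^{(j)}$ be obtained from $F_n$ by restricting each chaos kernel to the tuples with exactly $j$ coordinates outside $B_n$. In particular $F_n^{(0)}=R_n$. Define
$$u_n=v_n-DL^{-1}R_n,\qquad v_n=\mathbf 1_{B_n^c}\sum_{j=1}^q\frac1jDF_n^{(j)}.\tag{7}$$
Given $\eta|_{B_n}$, the function $v_n$ is the canonical integrand of $F_n-R_n$ on the Poisson space over $B_n^c$. Thus $\delta u_n=F_n$ and $E\int u_n^2\le EF_n^2$. Also
$$E\int_A|u_n|\le\nu(A\setminus B_n)^{1/2}\|F_n\|_2+\nu(A)^{1/2}\|R_n\|_2\to0,$$
which is (W⁺).

To prove (K), it suffices to work along subsequences on which (6) holds almost surely. Put
$$K_n'=\int v_nDF_n\,\varphi(DF_n),\qquad\kappa_n=E[K_n'\mid\mathcal F_{B_n}].$$
For almost every $\omega$, apply Theorem 3 to the functionals $F_n(\eta|_{B_n}(\omega)+\cdot)-R_n(\omega)$ on the spaces $B_n^c$. It yields, almost surely,
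$$\kappa_n\to K(\varphi),\qquad E[|K_n'-\kappa_n|\mid\mathcal F_{B_n}]\to0 .$$
Both sequences are bounded in absolute value by $CE[F_n^2\mid\mathcal F_{B_n}]$, which is UI. Hence $K_n'\to K(\varphi)$ in $L^1$. Since $E|K_n(\varphi)-K_n'|\le C\|R_n\|_2\|F_n\|_2\to0$, condition (K) holds. This proves Theorem 2(b), and it gives (S) in Theorem 1.

Now let $K=Y\delta_a$. The same conditional argument, applied to (1) with $\varphi(x)=1\wedge|x-a|^2$, gives
$$E\int u_n^2\,(1\wedge|DF_n-a|^2)\to0.\tag{8}$$
By Cauchy–Schwarz, (L$_a$) follows. This proves the equivalence in Theorem 1.

**Step 4: Herry's conditions.** Condition (W$_\nu$) follows from (W⁺), the $L^2$ bound on $u_n$, and the density of simple functions.

Truncation, the fourth cumulant formula and Lemma 5 give
$$E\int|DF_n|^4\le E\Big(\int DF_n\,d\zeta\Big)^4\le C_q^4EF_n^4 .$$
Since $|x-a|\le(1\wedge|x-a|)(1+|x|)$, Cauchy–Schwarz and (8) give (R$_a$) when $\sup_nEF_n^4<\infty$.

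Finally let $a=0$. By the Mecke formula and (W⁺), $E|[u_n,DG]_\Gamma|\le E\int|u_nDG|\to0$. Moreover
$$[u_n,DF_n]_\Gamma-\langle u_n,DF_n\rangle=\tfrac12\tilde\delta(u_nDF_n),\qquad\tilde\delta w=\int w(z,\eta-\delta_z)\,\eta(dz)-\int w .$$
For $w\in L^1(P\otimes\nu)$, the Mecke formula and [L, Theorems 5 and 6] give
$$E|\tilde\delta w|\le2E\int|w|,\qquad E(\tilde\delta w)^2\le E\int w^2+E\iint|Dw|^2 .$$
Let $\tau$ be the projection onto $[-\varepsilon,\varepsilon]$, where $\varepsilon<1$, and put $w_n=\tau(u_n)\tau(DF_n)$. Then $|w_n|\le\varepsilon|u_n|$ and $|Dw_n|\le\varepsilon(|Du_n|+|D^2F_n|)$. As $u_n$ and $DF_n$ have bounded degree, $\|\tilde\delta w_n\|_2\le C\varepsilon$. Also
$$|u_nDF_n-w_n|\le|u_nDF_n|\mathbf 1_{|DF_n|>\varepsilon^2}+\varepsilon u_n^2 .$$
By (L$_0$), $\limsup_nE|\tilde\delta(u_nDF_n)|\le C\varepsilon$. Letting $\varepsilon\to0$ proves (Γ). ∎

## 6. Three examples

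Take $Z=\mathbb R_+$ with Lebesgue measure, and $A=[0,1]$. Split $A$ into $m$ equal intervals $A_j$. The sets $C_j\subset(n,\infty)$ below are pairwise disjoint.

**Example 1 (the threshold in Theorem 3 is sharp).** Let $m=n$, $\nu(C_j)=n$, $N_j=\hat\eta(C_j)/\sqrt n$ and $F_n=\sum_j\hat\eta(A_j)N_j$. The integrand $n^{-1/2}\sum_j\hat\eta(A_j)\mathbf 1_{C_j}$ satisfies (S), (L$_0$) and (W⁺) with $Y=\eta(A)$.

So $F_n$ converges in $\mathcal M_2$ to $X=\sqrt{\eta(A)}\,N$, where $N$ is an independent standard Gaussian. Here $\|X\|_p\asymp p/\sqrt{\log p}$. For the canonical integrand, however,
$$K_n(1)=\tfrac12\Big(\sum_j\hat\eta(A_j)^2+\frac1n\sum_jN_j^2\Big)\to\tfrac12(\eta(A)+1),$$
which is not deterministic.

**Example 2 (the centring condition in Theorem 1 is needed).** Let $g$ be the standard Gaussian quantile function, and let $\{\cdot\}$ denote the fractional part. Put $F_n=\int_Ag(\{nz\})\,\eta(dz)\in\mathcal P_1$. By the Riemann–Lebesgue lemma, $F_n\to N(0,\eta(A))$ stably. Also $EF_n^2=1=E\eta(A)$. But $E[F_n\mid\mathcal F_A]=F_n$, so statement 2 of Theorem 1 fails.

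**Example 3 ((S), (R$_a$) and (W$_\nu$) alone do not suffice).** Let $m=n^2$ and $\nu(C_j)=1/n$ for $1\le j\le m$. Write $\alpha_j=\eta(A_j)$ and $\gamma_j=\eta(C_j)$, with hats for the centred versions. Put
$$Q=\sum_j\alpha_j\gamma_j-\frac1n,\qquad r=-DL^{-1}Q,\qquad w=n\sum_j(\hat\alpha_j\mathbf 1_{C_j}-\hat\gamma_j\mathbf 1_{A_j}).$$
Then $\delta w=0$, and $DQ$ equals $\gamma_j$ on $A_j$ and $\alpha_j$ on $C_j$. Poisson moment computations give:

- $E\int(|DQ|^2+|DQ|^4)=O(1/n)$, and hence $E\int r^2\le EQ^2=O(1/n)$;
- $\langle w,DQ\rangle=\sum_j\hat\alpha_j\alpha_j-\frac1n\sum_j\hat\gamma_j\gamma_j\to\eta(A)-1$ in $L^1$;
- $E\langle w,h\rangle^2\le\|h\|^2/n$ for $h\in L^2(\nu)$;
- $E\int|w||DQ|^2=O(1)$ and $E\int|w\,DQ\,(DQ-1)|=O(1/n)$.

Let $\theta=1/n$ if $a=0$, and $\theta=1$ if $a=1$. Let $f=\theta\mathbf 1_{C_0}$ with $\nu(C_0)=\theta^{-2}$. Set
$$F_n=I_1(f)+\theta Q,\qquad u_n=f+\theta r+\theta^{-1}w .$$
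Then $F_n=\delta u_n$, and (S), (R$_a$) and (W$_\nu$) hold with $Y=\eta(A)$. Yet $F_n\to\mathrm{ID}(\delta_a)$ in law. This is not the mixture $\mathrm{ID}(\eta(A)\delta_a)$, whose fourth moment is larger by $3$.

## 7. A rate for Poisson mixtures

**Proposition 8.** Let $X,M\in\operatorname{dom}D$, with $X\in\mathbb N_0$, $M\ge0$ and $X-M=\delta u$. Given $\mathcal F$, let $\Pi$ be Poisson with mean $M$. For every $A\in\mathcal Z_0$,
$$d_{TV}\big((X,\eta|_A),(\Pi,\eta|_A)\big)\le E\,\frac{|\langle u,DX\rangle-M|+\int|u\,DX(DX-1)|}{1\vee M}+E\int|u\,DM|+2E\int_A|u| .$$

*Proof.* We follow [P], allowing the parameter to be random. Let $\phi$ be an indicator on $\mathbb N_0$, and let $\Delta$ be the forward difference. The Chen–Stein equation $\lambda f(k+1)-kf(k)=\phi(k)-E\phi(\mathrm{Po}(\lambda))$ has the solution
$$f_\lambda(k+1)=-\int_0^1E\,\Delta\phi\big(\mathrm{Bin}(k,s)+\mathrm{Po}(\lambda(1-s))\big)\,ds,\qquad f_\lambda(0):=f_\lambda(1),$$
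with independent summands. It satisfies $|f_\lambda|\le1$ and $|\Delta f_\lambda|\le1/(1\vee\lambda)$; see [BHJ]. Coupling the Poisson variables gives $|f_\lambda-f_{\lambda'}|\le|\lambda-\lambda'|$.

Let $\phi$ depend measurably on $\eta|_A$. By duality,
$$E\phi(X)-E\phi(\Pi)=E[M\Delta f_M(X)]-E\int u\,D(f_M(X)).$$
Change successively the argument, the parameter and the test function. The discrete Taylor formula and the bounds above give
$$|D(f_M(X))-\Delta f_M(X)\,DX|\le\frac{|DX(DX-1)|}{1\vee M}+|DM|+2\cdot\mathbf 1_A .$$
Substitute this into the previous identity and take the supremum over $\phi$. ∎
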